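# Symmetry and compactness in the $L_p$-Minkowski problem for $p<1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a convex body with even $L_p$ surface area measure is origin-symmetric, for $p_n\le p<1$. The threshold is explicit, and $p_3<0.0023$. In this range we solve the $L_p$-Minkowski problem for even measures with no symmetry assumption on the body, and we prove uniqueness for all measures weakly close to a solvable even one. Independently, we answer the $C^0$-estimate problem of Chen–Feng–Liu and Böröczky–Saroglou in every dimension.

## 1. Introduction

Let $\mathcal K_o^n$, $n\ge2$, be the set of convex bodies in $\mathbb R^n$ that contain the origin, possibly on the boundary. Write $h_K$, $S_K$, $V(K)$ and $c_K$ for the support function, surface area measure, volume and centroid of $K$. Let $\sigma$ be Lebesgue measure on $\mathbb S^{n-1}$. For $p<1$, the $L_p$-Minkowski problem asks for the solutions $K\in\mathcal K_o^n$ of
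$$S_p(K):=h_K^{1-p}S_K=\mu, \tag{1}$$
where $\mu$ is a given nonzero finite Borel measure on $\mathbb S^{n-1}$.

### Previous results

**Existence.** Let $0<p<1$. Chen, Li and Zhu [CLZ] solved (1) whenever $\mu$ is not concentrated on a great subsphere. They also showed that solutions need not be unique. Bianchi, Böröczky, Colesanti and Yang [BBCY] conjectured that (1) is solvable unless the support of $\mu$ is an antipodal pair. Saroglou [S] disproved this: Lebesgue measure on a proper great subsphere is not an $L_p$ surface area measure. He suggested that the conjecture might still hold for finitely supported measures.

**Uniqueness.** Among origin-symmetric bodies, uniqueness was proved for $p$ near $1$ in [KM, CHLL]. The logarithmic Brunn–Minkowski inequality was recently proved in [O]. Liu, Sun and Xiong [LSX] extended it to bodies with centroid at the origin, and deduced uniqueness among such bodies for all $0<p<1$. These results assume that the solution is symmetric or centred.

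Without that assumption, Gage [G] treated smooth symmetric data in the plane for $p=0$. For $n\ge3$, the results I know concern constant densities [A, BCD] and densities close to a constant [CFL, BS, BCLS].

**A priori estimates.** Chen, Feng and Liu [CFL] for $p=0$, and Böröczky and Saroglou [BS] for $0\le p<1$, posed the following problem. If $o\in\operatorname{int}K$ and $\lambda^{-1}\sigma\le S_p(K)\le\lambda\sigma$, are $\operatorname{diam}K$ and $1/V(K)$ bounded in terms of $n,p,\lambda$? They proved this for $n\le3$ and for $(n,p)=(4,0)$. In [BS] it is also proved for $\lambda$ close to $1$, using Saroglou's theorem. The estimate fails for $-n<p<-1$ ([JLW]; see [BS, §1]).

### New results

Put
$$\Lambda_n=\frac{n+1}{2(n-1)}\log n,\qquad p_n=\Big(\frac{\Lambda_n-1}{\Lambda_n+1}\Big)^2 .$$
Then $p_3<0.0023$, $p_{10}<0.029$, $p_{100}<0.163$, and $p_n<1/2$ for $n\le10^5$. Asymptotically, $1-p_n\sim 8/\log n$.

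**Theorem A.** *Let $p_n\le p<1$ and $K\in\mathcal K_o^n$. If $S_p(K)$ is even, then $K=-K$.*

**Theorem B.** *Let $p_n\le p<1$ and let $\mu$ be even.*

1. *If $\mu$ is concentrated on a great subsphere, then (1) has no solution in $\mathcal K_o^n$.*
2. *Otherwise (1) has exactly one solution $M\in\mathcal K_o^n$, and $M=-M$. Moreover, every measure $\mu'$ in some weak neighbourhood of $\mu$, even or not, has exactly one solution in $\mathcal K_o^n$. This solution tends to $M$ as $\mu'\to\mu$.*

*For $\mu=\sigma$, part 2 holds for every $0<p<1$.*

In this range of $p$, part 1 extends Saroglou's theorem from one measure on each subsphere to all even measures. Part 2 extends the uniqueness theorems of [BCD, BS] from constants to arbitrary even measures. It also replaces Hölder closeness by weak closeness, so it applies to discrete measures.

**Theorem C.** *Let $n\ge3$, $-1\le p<1$, $(n,p)\ne(3,-1)$, and $\lambda\ge1$. There is $C=C(n,p,\lambda)$ with the following property. If $o\in\operatorname{int}K$ and $\lambda^{-1}\sigma\le S_p(K)\le\lambda\sigma$, then $\operatorname{diam}K\le C$ and $K$ contains a ball of radius $1/C$.*

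This settles all remaining cases of the problem in [CFL, BS]. By [JLW], the lower endpoint $-1$ cannot be decreased.

**Proposition D.** *Let $n\ge3$ and $p<1$. No even measure concentrated in a two-dimensional subspace is an $L_p$ surface area measure.*

Thus $\delta_{e_1}+\delta_{-e_1}+\delta_{e_2}+\delta_{-e_2}$ refutes the finite-support suggestion of [S] for every $n\ge 3$ and $0<p<1$. Also, in $\mathbb R^3$ the existence criterion of Theorem B holds for all $0<p<1$.

**Scope.** I do not prove Theorem A for $0\le p<p_n$, although I expect it to hold there. Theorem C and Proposition D use only classical convexity, for which see [Sch]. Theorems A and B rely on the following theorem from a recent preprint.

**Centred logarithmic Minkowski inequality** [LSX, Theorem 1.2]. *If $K,L$ are convex bodies with $c_K=c_L=o$, then*
$$\frac1{V(K)}\int h_K\log\frac{h_L}{h_K}\,dS_K\ \ge\ \log\frac{V(L)}{V(K)}. \tag{2}$$

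A solution of (1) need not be centred, and translating it changes its $L_p$ surface area measure. So (2) cannot be applied to it directly. We apply (2) to centred translates and cancel the resulting error by a multiple of Minkowski's relation $\int v\,dS_K(v)=0$.

## 2. Comparing two solutions

In Sections 2–4, $0<p<1$ and $q=1-p$. For $|a|<1$ and real $b,g,\Lambda$, define
$$G_\Lambda(a,b,g)=(b-a)(\operatorname{artanh}a-\Lambda b)-\Lambda b(g-b).$$
Equivalently,
$$G_\Lambda(a,b,g)=(b-a)\operatorname{artanh}a+\Lambda b(a-g). \tag{3}$$

**Lemma 1.** *Let $K,L\in\mathcal K_o^n$ satisfy $h_K+h_L>0$ on $\mathbb S^{n-1}$ and*
$$\frac{S_p(K)}{V(K)}=\frac{S_p(L)}{V(L)}.$$
*Put $k=h_{K-c_K}$ and $l=h_{L-c_L}$, and define*
$$a=\frac{k-l}{k+l},\qquad b=\frac{h_K^q-h_L^q}{h_K^q+h_L^q},\qquad g=\frac{h_K-h_L}{k+l},$$
$$\omega=\frac{S_K}{V(K)}+\frac{S_L}{V(L)},\qquad \nu=(k+l)\,\omega .$$
*Then $\int G_\Lambda(a,b,g)\,d\nu\ge0$ for every $\Lambda\in\mathbb R$. If $b=0$ holds $\nu$-almost everywhere, then $K=L$.*

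*Proof.* The densities $f_K,f_L$ of $S_K/V(K)$ and $S_L/V(L)$ with respect to $\omega$ satisfy $f_K+f_L=1$ and $h_K^qf_K=h_L^qf_L$. Hence
$$\frac{S_K}{V(K)}=\frac{1-b}2\,\omega,\qquad \frac{S_L}{V(L)}=\frac{1+b}2\,\omega. \tag{4}$$
It follows that
$$\frac{l\,S_L}{V(L)}-\frac{k\,S_K}{V(K)}=\frac{b-a}2\,\nu .$$
Apply (2) to $K-c_K$ and $L-c_L$ in both orders, and add. The volume terms cancel. Since $\log(k/l)=2\operatorname{artanh}a$, we obtain
$$\int(b-a)\operatorname{artanh}a\,d\nu\ge0. \tag{5}$$

By (4), $b\omega=S_L/V(L)-S_K/V(K)$. By Minkowski's relation, this measure annihilates linear functions. The function $(k+l)(a-g)=\langle c_L-c_K,\cdot\rangle$ is linear, so
$$\int b(a-g)\,d\nu=0. \tag{6}$$
Now (3), (5) and (6) give the inequality.

Suppose $b=0$ almost everywhere. Then $S_K/V(K)=S_L/V(L)$ by (4). Minkowski's uniqueness theorem gives $L=tK+z$, and $t=1$ because $S_K/V(K)$ is homogeneous of degree $-1$. Also $h_K=h_L$ holds $S_K$-almost everywhere, so $S_K$ is concentrated on $z^\perp$. This forces $z=o$. ∎

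## 3. Proof of Theorem A

Let $a_n=\frac{n-1}{n+1}$, so that $\Lambda_n=\operatorname{artanh}(a_n)/a_n$.

**Lemma 2.** *Let $p_n\le p<1$, $|a|\le a_n$ and $|g|\le1$. Let $b=\tanh(q\operatorname{artanh}g)$, with $b=g$ if $g=\pm1$. Then $G_{\Lambda_n}(a,b,g)\le0$, and the inequality is strict if $b\neq0$.*

*Proof.* Write $\Lambda=\Lambda_n$, $\theta=\operatorname{artanh}a$ and $G=G_\Lambda(a,b,g)$. If $b=0$, then $G=-a\theta\le0$. Changing the signs of $a,b,g$ simultaneously preserves $G$, so we may assume $b>0$. Convexity of $\operatorname{artanh}$ on $[0,a_n]$ gives
$$\theta\le\Lambda\max(a,0).$$

If $b=1$, then $G=(1-a)(\theta-\Lambda)<0$.

Now let $0<b<1$. Then $g>b$, so $G<0$ unless
$$(b-a)(\theta-\Lambda b)>0.$$
If $a<b$, then $\theta<\Lambda b$ and this product is negative. It remains to consider the case $a>b$ and $\theta<\Lambda b$.

Put $\beta=\operatorname{artanh}b$ and $x=\theta/\beta$. Since $\beta>b$, we have $1<x<\Lambda$. The function
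$$\varphi(y)=\tanh\big((1+y)\beta\big)-\tanh\beta,\qquad y\ge0,$$
is increasing and concave. It satisfies
$$\varphi(0)=0,\qquad \varphi(x-1)=a-b,\qquad \varphi(1/q-1)=g-b.$$
Furthermore,
$$(x-1)\Big(1-\frac x\Lambda\Big)\le\frac{(\Lambda-1)^2}{4\Lambda}\le\frac1q-1,$$
where the last inequality is equivalent to $p\ge p_n$. Using $b<\beta$, then concavity, then monotonicity, we get
$$(a-b)\Big(1-\frac{\theta}{\Lambda b}\Big)
<\varphi(x-1)\Big(1-\frac x\Lambda\Big)
\le\varphi\Big((x-1)\Big(1-\frac x\Lambda\Big)\Big)
\le g-b .$$
Multiplying by $\Lambda b$ gives $G<0$. ∎

*Proof of Theorem A.* Take $L=-K$. Since $S_p(K)$ is even, $S_p(L)=S_p(K)$. The volumes are equal, and $h_K+h_L$ is the width function of $K$, which is positive. So Lemma 1 applies.

Width is translation invariant, so $k+l=h_K+h_L$. Therefore
$$g=\frac{h_K-h_L}{h_K+h_L}\in[-1,1],\qquad b=\tanh(q\operatorname{artanh}g).$$
Minkowski's inclusion $-(K-c_K)\subset n(K-c_K)$ [Sch, Lemma 2.3.3] gives $1/n\le k/l\le n$. That is, $|a|\le a_n$.

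By Lemma 2, $G_{\Lambda_n}(a,b,g)$ is nonpositive everywhere and negative where $b\ne0$. By Lemma 1, its integral is nonnegative. Thus $b=0$ almost everywhere, and Lemma 1 gives $K=-K$. ∎

## 4. Proof of Theorem B

**Part 1.** By Theorem A, any solution $K$ is origin-symmetric, so $h_K>0$. Then $\mu$ and $S_K$ have the same support. This support cannot lie in a great subsphere.

**Existence and uniqueness for $\mu$.** From now on, $\mu$ is even and not concentrated on a great subsphere. A solution $M$ exists by [CLZ], and all solutions are origin-symmetric by Theorem A.

Uniqueness now follows from [LSX], or directly from Lemma 1 as follows. Suppose $S_p(K)=S_p(K')$, and put
$$L=tK',\qquad t=\big(V(K)/V(K')\big)^{1/p}. \tag{7}$$
Then $S_p(K)/V(K)=S_p(L)/V(L)$. If we show that $K=L$, then $t^{n-p}=1$, and hence $K=K'$.

For origin-symmetric $K$ and $L$, we have $b=\tanh(q\operatorname{artanh}a)$. So $(b-a)\operatorname{artanh}a<0$ unless $a=b=0$. Lemma 1 with $\Lambda=0$ gives $K=L$.

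For nearby measures we need local uniqueness and compactness.

**Lemma 3.** *Let $0<p<1$ and let $M$ be a convex body with $c_M=o$. If $K_j\to M$, $K_j'\to M$ and $S_p(K_j)=S_p(K_j')$, then $K_j=K_j'$ for all large $j$.*

*Proof.* Define $L_j$ by (7), so that $L_j\to M$. Apply Lemma 1 to $K=K_j$ and $L=L_j$.

All four functions $h_K,h_L,k,l$ converge uniformly to $h_M>0$. Hence $a\to0$ uniformly. Also $b$ and $g$ have the same zeros, and elsewhere $g/b\to1/q$ uniformly. Since $1/q>1+p$, for large $j$ we have
$$b(g-b)\ge pb^2,\qquad(\operatorname{artanh}a-a)^2\le pa^2 .$$

The product $(b-a)(\operatorname{artanh}a-b)$ is positive only if $b$ lies between $a$ and $\operatorname{artanh}a$. In that case $|a|\le|b|$, and the product is at most
$$\tfrac14(\operatorname{artanh}a-a)^2\le \tfrac14pb^2.$$
Thus $G_1(a,b,g)\le-\frac34pb^2$ everywhere. Lemma 1 gives $K_j=L_j$, and hence $K_j=K_j'$. ∎

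The idea of deriving compactness from non-existence on subspheres comes from [CFL, BS].

**Lemma 4.** *If $K_j\in\mathcal K_o^n$ and $\mu_j=S_p(K_j)\to\mu$ weakly, then $K_j\to M$.*

*Proof.* It suffices to show that every such sequence has a subsequence converging to $M$.

Let $T$ be a symmetric positive definite matrix, and let $\phi$ be continuous and positively $p$-homogeneous on $\mathbb R^n$. Then
$$\int\phi\,dS_p(T^{-1}K)=\frac1{\det T}\int\phi(Tv)\,dS_p(K)(v). \tag{8}$$
This is the usual transformation rule for surface area measures, applied to the $1$-homogeneous function $\phi\,h_{T^{-1}K}^{1-p}$.

By John's theorem, there are symmetric positive definite $T_j$ such that $N_j=T_j^{-1}K_j$ contains a unit ball and lies in a ball of radius $n$. Each $N_j$ contains the origin. Passing to a subsequence, we may assume
$$N_j\to N\in\mathcal K_o^n,\qquad \widehat T_j:=T_j/\|T_j\|\to T\ne0.$$
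With $\gamma_j=\|T_j\|^p/\det T_j$, formula (8) reads
$$\int\phi\,dS_p(N_j)=\gamma_j\int\phi(\widehat T_jv)\,d\mu_j(v).$$
The left side tends to $\int\phi\,dS_p(N)$. The integral on the right tends to $\int\phi(Tv)\,d\mu$, because $\phi(\widehat T_jv)\to\phi(Tv)$ uniformly on the sphere.

For $\phi=|\cdot|^p$ both limits are positive, since $\mu$ is not concentrated on $\ker T$. Therefore $\gamma_j\to\gamma\in(0,\infty)$, and
$$\int\phi\,dS_p(N)=\gamma\int\phi(Tv)\,d\mu(v). \tag{9}$$
Because $p>0$, every continuous function on the sphere extends to an admissible $\phi$. So (9) shows that $S_p(N)$ is even and concentrated in the range of $T$. By part 1, $T$ is invertible.

Now $\|T_j\|^{p-n}=\gamma_j\det\widehat T_j$ has a positive limit. So $T_j$ converges to an invertible matrix, and $K_j=T_jN_j$ converges to a convex body. The limit solves (1), so it equals $M$. ∎

**Nearby measures.** The quantity $\min_{|u|=1}\int|\langle u,v\rangle|\,d\mu'(v)$ is weakly continuous in $\mu'$ and positive at $\mu$. Hence measures near $\mu$ are not concentrated on a great subsphere, and they have solutions by [CLZ].

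Suppose uniqueness failed in every neighbourhood of $\mu$. Then there would be $K_j\ne K_j'$ with $S_p(K_j)=S_p(K_j')\to\mu$. This contradicts Lemmas 3 and 4. Lemma 4 also gives the stated convergence.

**The case $\mu=\sigma$, $0<p<1$.** The unit ball is the only solution in $\mathcal K_o^n$ ([BCD, S]; see [BS, Theorem 1.2]). The only other use of $p\ge p_n$ was to show that $T$ in (9) is invertible.

Let $P$ be the orthogonal projection onto the range $H$ of $T$, and put $A=T+I-P$. Then $A$ is positive definite and $A^{-1}T=P$. By (8) and (9),
$$\int\phi\,dS_p(AN)=\gamma\det A\int\phi(Pv)\,d\sigma(v).$$
Thus $S_p(AN)$ is an $O(H)$-invariant measure on $\mathbb S^{n-1}\cap H$. After a dilation of $AN$, it is Lebesgue measure on that sphere. Saroglou's theorem [S] forces $H=\mathbb R^n$. ∎

## 5. Proof of Theorem C

We bound the surface area of $K$ by estimating the distribution function
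$$m(t)=\sigma(\{h_K\le t\})$$
in two ways. Throughout, $c$ and $C$ are positive constants depending only on $n,p,\lambda$. Write $h=h_K$. The hypothesis says that
$$\lambda^{-1}h^{p-1}\sigma\le S_K\le\lambda h^{p-1}\sigma. \tag{10}$$

Let $r_1\ge\dots\ge r_n$ be the semiaxes of the John ellipsoid of $K$, and choose coordinates along them. Put $\rho=(r_2\cdots r_n)^{1/(n-1)}$, so that $r_n\le\rho\le r_1$. John's theorem and the projection formula $\int|v_i|\,dS_K=2\operatorname{vol}_{n-1}(K|e_i^\perp)$ give
$$c\,r_1\rho^{n-1}\le V(K)\le C\,r_1\rho^{n-1},\qquad
S_K(\mathbb S^{n-1})\ge c\,\frac{r_1\rho^{n-1}}{r_n},\qquad
\int|v_1|\,dS_K\le C\rho^{n-1}. \tag{11}$$
Since $o\in K$, the support function is at most the width. Hence
$$h(v)\le C(r_1|v_1|+r_2). \tag{12}$$

**Step 1: $m(t)\le Ct^{(n-p)/2}$ for all $t>0$.**

This is the classical volume estimate for sections of Monge–Ampère subsolutions, and we include the proof. The $2n$ caps $\{\pm v_i\ge n^{-1/2}\}$ cover the sphere. It suffices to treat the cap $\{v_n\ge n^{-1/2}\}$. Parametrize it by
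$$\pi(y)=\frac{(y,1)}{\sqrt{1+|y|^2}},\qquad y\in Q=\{y\in\mathbb R^{n-1}:1+|y|^2\le n\}.$$
The Jacobian of $\pi$ is bounded above and below on $Q$.

The function $u(y)=h(y,1)$ is convex and nonnegative. On $Q$ it satisfies $h\circ\pi\le u\le\sqrt n\,h\circ\pi$. So it suffices to bound the volume of the convex set
$$\Omega=\{y\in Q:u(y)\le\sqrt n\,t\}.$$
Assume $|\Omega|>0$. Choose an origin-centred ellipsoid $E$ and a point $y_0$ with
$$y_0+E\subset\Omega\subset y_0+(n-1)E,$$
and put $F=y_0+\frac12E$.

Suppose $(x',x_n)\in\partial K$ has outer normal $\pi(y)$ with $y\in F$. Then $u(y)=\langle x',y\rangle+x_n$. For every $w\in\frac12E$ we have $y+w\in\Omega$, so
$$\langle x',w\rangle\le u(y+w)-u(y)\le\sqrt n\,t.$$
Thus $x'\in2\sqrt n\,t\,E^\circ$, where $E^\circ$ is the polar ellipsoid. This part of $\partial K$ projects injectively to $e_n^\perp$, with Jacobian at least $n^{-1/2}$. Therefore
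$$S_K(\pi(F))\le Ct^{n-1}|E^\circ|\le Ct^{n-1}/|E|.$$
On the other hand, $h\le\sqrt n\,t$ on $\pi(F)$, so (10) gives
$$S_K(\pi(F))\ge c\,t^{p-1}|E|.$$
Hence $|E|^2\le Ct^{n-p}$, which proves Step 1.

**Step 2: $m(t)\le C\rho^{(n-1)/2}t^{(1-p)/2}$ for all $t>0$.**

We have $\sigma(\{|v_1|\le s\})\le Cs$. So $|v_1|\ge c\,m(t)$ on a subset of $\{h\le t\}$ of measure at least $m(t)/2$. By (10) and (11),
$$c\,t^{p-1}m(t)^2\le\int|v_1|\,dS_K\le C\rho^{n-1}.$$

**Step 3: an upper bound for the volume.**

Use Step 1 for $t\le\rho$ and Step 2 for $t\ge\rho$. Our assumptions give $n+p>2$ and $p<1$, so both integrals below converge:
$$\begin{aligned}
S_K(\mathbb S^{n-1})&\le\lambda\int h^{p-1}d\sigma=\lambda(1-p)\int_0^\infty m(t)\,t^{p-2}\,dt\\
&\le C\int_0^\rho t^{(n+p-4)/2}\,dt+C\rho^{(n-1)/2}\int_\rho^\infty t^{(p-3)/2}\,dt\\
&\le C\rho^{(n+p-2)/2}.
\end{aligned}$$
Comparing with (11) and squaring gives $r_1^2\rho^{n-p}\le Cr_n^2$. Consequently,
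$$V(K)\le C\,r_1^{\,p}\Big(\frac\rho{r_1}\Big)^{1+p}\Big(\frac{r_n}\rho\Big)^2. \tag{13}$$

**Step 4: conclusion.**

By (10),
$$V(K)=\frac1n\int h\,dS_K\ge c\int h^p\,d\sigma\ge c\,r_1^{\,p}. \tag{14}$$
For $p\le0$, the last inequality follows from $h\le Cr_1$. For $p>0$, choose $x\in K$ with $|x|\ge r_1$ and use $h(v)\ge\langle x,v\rangle_+$.

Together, (13) and (14) give
$$\Big(\frac\rho{r_1}\Big)^{1+p}\Big(\frac{r_n}\rho\Big)^2\ge c.$$
Both factors are at most $1$. Hence $r_n\ge c\rho$, and so $r_2\le\rho^{n-1}/r_n^{n-2}\le C\rho$. If $p>-1$, we also get $\rho\ge cr_1$.

If $p=-1$, then (12), (13) and (14) give
$$\int_{\mathbb S^{n-1}}\frac{d\sigma(v)}{|v_1|+\rho/r_1}\le Cr_1\int h^{-1}d\sigma\le Cr_1V(K)\le C.$$
The left side tends to infinity as $\rho/r_1\to0$. So $\rho\ge cr_1$ in this case too.

All the semiaxes are therefore comparable. Now (13) and (14) give $c\le r_1^{\,n-p}\le C$. Thus $c\le r_n\le r_1\le C$. ∎

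## 6. Proof of Proposition D

As in [S], we contradict Minkowski's relation. Suppose $\mu=S_p(K)$ is even and concentrated in a two-dimensional subspace $H$. Write $h=h_K$ and $Z=\{v\in\mathbb S^{n-1}:h(v)=0\}$.

Outside $Z$ we have $S_K=h^{p-1}\mu$. Since $S_K$ is not concentrated in $H$, it follows that $S_K(Z)>0$. Put
$$w=\int_{\mathbb S^{n-1}\setminus Z}v\,h(v)^{p-1}\,d\mu(v)=-\int_Zv\,dS_K(v).$$
The first expression shows that $w\in H$. For $v\in Z$ and $x\in K$ we have $\langle x,v\rangle\le0$, strictly if $x$ is an interior point. So the second expression shows that $w\ne o$ and $\langle x,w\rangle\ge0$ on $K$.

Choose an orthonormal basis $e_1,e_2$ of $H$ with $w=|w|e_2$. Then $K\subset\{x_2\ge0\}$ and $-e_2\in Z$. By the definition of $\mu$ and its evenness, $\mu(Z\cup-Z)=0$. In particular, $\mu(\{\pm e_2\})=0$.

Let $v_t=e_1+te_2$. Then $h(v_t)$ is nondecreasing in $t$, and $h(-v_t)$ is nonincreasing. On the interval $J$ where both are positive, the function
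$$\psi(t)=h(v_t)^{p-1}-h(-v_t)^{p-1}$$
is nonincreasing. Pairing antipodal points gives the absolutely convergent representation
$$w=\int_Jv_t\,\psi(t)\,d\tilde\mu(t).$$
Here $\tilde\mu$ is the positive measure obtained by transferring $\mu$ through the parametrization $t\mapsto v_t/|v_t|$ and multiplying by $|v_t|^{-p}$. In coordinates,
$$\int_J\psi\,d\tilde\mu=0,\qquad\int_Jt\,\psi\,d\tilde\mu=|w|>0.$$
So $\psi$ takes both signs. Since it is nonincreasing, there is $t_0$ with $(t-t_0)\psi(t)\le0$ on $J$. Integrating gives $|w|\le0$, a contradiction. ∎
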